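\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{{\mathbb C}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\fu}{{\mathfrak u}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\cyc}{cyc}

\title{Improved upper and lower degree bounds for matrix semi-invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

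\begin{abstract}
Let $R(n,m)$ be the ring of semi-invariants of $m$ complex $n\times n$ matrices. We prove that its generators can be chosen of degree $\leq 3n^5$, whatever the value of $m$. The previous bound, due to Derksen and Makam, was $n^6$. In the other direction, we raise Makam's lower bound $n^2$ to $(\sqrt2-\varepsilon)n^2$ for large $n$, using a number of matrices that depends only on $\varepsilon$. For $3\times 3$ matrices, we reduce the upper bound from $309$ to $144$.
\end{abstract}

\maketitle

\section{Introduction}
All vector spaces, varieties and groups in this paper are defined over $\C$.

\subsection{The ring $R(n,m)$}
An element $(g,h)$ of $\SL_n\times\SL_n$ sends a tuple $(X_1,\dots,X_m)\in\Mat_{n,n}^m$ to $(gX_1h^{-1},\dots,gX_mh^{-1})$. The ring of matrix semi-invariants is
$$R(n,m)=\C[\Mat_{n,n}^m]^{\SL_n\times \SL_n}.$$
In the language of quivers, it belongs to the $m$-Kronecker quiver and the dimension vector $(n,n)$. Its nonzero homogeneous elements have degree divisible by $n$. When $n$ and $m$ are understood, we write $R_k=R(n,m)_{kn}$ and call $k$ the \emph{level}.

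\begin{definition}
Let $\beta(R(n,m))$ be the largest degree in a minimal homogeneous generating set of $R(n,m)$, and let $\beta_U(n)=\max_m\beta(R(n,m))$.
\end{definition}

By Weyl's polarization theorem \cite[Section~7]{KP}, the maximum is attained at $m=n^2$.

\subsection{Known degree bounds}
To our knowledge, the best earlier results are these.
\begin{itemize}
\setlength\itemsep{5pt}
\item \textbf{Small $n$:} Domokos proved that $\beta_U(2)=4$ and $\beta(R(3,3))=9$ in \cite{Dom00a,Dom00b}. Makam obtained $\beta_U(3)\leq 309$ in \cite{Mak}.
\item \textbf{Lower bound:} The main theorem of \cite{Mak} is that $\beta(R(n,m))\geq n^2$ when $m\geq n^2$. The proof exhibits an indecomposable invariant that is alternating in $n^2$ matrices.
\item \textbf{Upper bound:} Derksen and Makam \cite{DM} showed that the null cone is cut out in degree $n(n-1)$. They deduced that $\beta(R(n,m))\leq mn^4$, and so $\beta_U(n)\leq n^6$. The bound $mn^4$ was extended to positive characteristic in \cite{DM2}.
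\end{itemize}
The bound $n^6$ comes from adding up the degrees in a homogeneous system of parameters (hsop). For $m=n^2$, such a system has about $n^4$ elements. We give an argument in which the Krull dimension plays no role.

\subsection{Organisation and Results}
After some preparation in Section~\ref{s.prep}, we prove the following upper bound in Section~\ref{s.upper}.

\begin{theorem}\label{t.upper}
Let $n\geq2$, $m\geq 1$ and $a=n(n-1)$. The multiplication map $R_a\otimes R_{k-a}\to R_k$ is surjective for all $k\geq 3n^2(n^2-n+1)$. In particular,
$$\beta_U(n)\leq 3n^5.$$
\end{theorem}

The proof studies this map through the space of homomorphisms between two tuples of matrices. A failure of surjectivity must come from homomorphisms that have a kernel. Counting weights rules out all kernels except those whose dimension vector has equal entries. These lead to a question of the same type about block diagonal matrices, and the resulting induction has only about $n^2$ steps.

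Two ingredients have well known precedents. The equations for a homomorphism were used by Ellingsrud and Str{\o}mme \cite{ES} and by King and Walter \cite{KW} to describe the diagonal of a fine moduli space. The vanishing of invariant local cohomology by reason of weights is the method of Van den Bergh \cite{VdB} and Teleman \cite{Tel}.

Theorem~\ref{t.upper} is weak for $n=3$. In Section~\ref{s.three} we treat that case by the method of \cite{Mak}, with a better hsop.

\begin{proposition}\label{p.three}
We have $\beta(R(3,m))\leq 27m-72$ for $m\geq 3$, and $\beta_U(3)\leq144$.
\end{proposition}

In Section~\ref{s.dim} we estimate $\dim R_k$. We use the estimate in Section~\ref{s.lower} to show that, somewhat below level $\sqrt2\,n$, there are too few products to span $R_k$.

\begin{theorem}\label{t.lower}
For every $\theta<\sqrt2$ there are constants $m_0$ and $n_0$ such that
$$\beta(R(n,m))>\theta n^2\qquad\text{for all } m\geq m_0 \text{ and } n\geq n_0.$$
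\end{theorem}

So the equality $\beta_U(n)=n^2$, valid for $n\leq2$, fails for all large $n$. Altogether,
$$(\sqrt2-o(1))\,n^2\leq\beta_U(n)\leq 3n^5 .$$
We do not determine the order of growth of $\beta_U(n)$. Also, when $m$ is small compared with $n$, the bound $mn^4$ remains better than Theorem~\ref{t.upper}.

\section{Koszul complexes and local cohomology}\label{s.prep}
In this section and the next, $n\geq2$ and $m$ are fixed, and $a=n(n-1)$. All representations are rational.

\subsection{Pairs}
A \emph{pair} $A=(A_1,A_2)$ consists of two finite dimensional vector spaces. It is \emph{square of size $s$} if both have dimension $s$. For pairs $A$ and $B$, put
\begin{gather*}
\Hom(A,B)=\Hom(A_1,B_1)\oplus\Hom(A_2,B_2),\qquad \Rep(A,B)=\Hom(A_1,B_2)^m,\\
G_A=\GL(A_1)\times\GL(A_2),\qquad L_A=\det A_2\otimes(\det A_1)^{-1},\qquad \delta(A)=\dim A_2-\dim A_1,
\end{gather*}
and $\Rep A=\Rep(A,A)$. The \emph{$A$-weight} is the weight for the subgroup $\C^*\subset G_A$ that acts on $A_1$ and $A_2$ by the same scalar. Thus:
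\begin{itemize}
\item $\C[\Rep A]$ has $A$-weight $0$, and $L_A$ has $A$-weight $\delta(A)$;
\item the $G_A\times G_B$-modules $\Hom(A,B)^*$ and $\Rep(A,B)^*$ have $A$-weight $1$ and $B$-weight $-1$.
\end{itemize}
If $A$ is square of size $s$, we set
$$R_k(A)=(\C[\Rep A]\otimes L_A^k)^{G_A}\cong R(s,m)_{ks}.$$
For $A=0$ this is $\C$.

\begin{remark}\label{r.triangular}
Let $A=K\oplus I$ with $K$ and $I$ square. On block triangular tuples, an element of $R_k(A)$ depends only on the two diagonal blocks. Indeed, any term that involves the off-diagonal block has nonzero $K$-weight.
\end{remark}

\subsection{Koszul complexes on block diagonal tuples}
Let $\tau$ be a decomposition $(\C^n,\C^n)=A^1\oplus\dots\oplus A^t$ into square pairs of sizes $n_1,\dots,n_t\geq1$. Write
$$G_\tau=\prod_vG_{A^v},\qquad S_\tau=\bigotimes_v\C[\Rep A^v],\qquad L_v=L_{A^v},\qquad L=\bigotimes_vL_v.$$
Restriction to block diagonal tuples is a $G_\tau$-equivariant map $R_a\otimes L^{-a}\to S_\tau$, where the action on $R_a$ is trivial. Tensoring the Koszul complex of this map with a finite dimensional $G_\tau$-module $E$ gives a complex $\cB_\tau(E)$ of equivariant free $S_\tau$-modules, with terms
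$$\cB_\tau(E)_u=\Lambda^uR_a\otimes L^{-ua}\otimes E\otimes S_\tau .$$
We put $H_j(\tau,E)=H_j(\cB_\tau(E))^{G_\tau}$. When $\tau$ has a single block,
\begin{equation}\label{e.H0}
H_0(\tau,L^k)=R_k/R_aR_{k-a}.
\end{equation}

A weight $\mu$ of the diagonal torus of $G_\tau$ has $2n_v$ coordinates that belong to $A^v$. Let $|\mu|_v$ be the sum of those among them that are positive. Note that $|\mu+\nu|_v\leq|\mu|_v+|\nu|_v$.

\begin{definition}\label{d.pos}
The module $E$ is \emph{$b$-positive} if there are integers $k_1,\dots,k_t$ such that every weight $\mu$ of $E\otimes\bigotimes_vL_v^{-k_v}$ satisfies $|\mu|_v\leq k_v-b$ for all $v$.
\end{definition}

For example, $L^k$ is $k$-positive. If $E$ is $b$-positive and $0\leq d_v\leq d$ for all $v$, then $E\otimes\bigotimes_v L_v^{-d_v}$ is $(b-d)$-positive.

\begin{lemma}\label{l.neg}
Let $E$ be $b$-positive with $b\geq0$, and let $A^v=K\oplus I$ with $\delta(K)<0$. Then every $K$-weight of $E$ is at most $-b$.
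\end{lemma}

\begin{proof}
Use bases adapted to the splitting. A $K$-weight of $E$ is at most $k_v\delta(K)+|\mu|_v$ for some $\mu$ as in Definition~\ref{d.pos}. Since $k_v\geq b\geq0$, this is at most $-k_v+(k_v-b)$.
\end{proof}

\subsection{Restriction to an open orbit}
Let $Z$ be a finite dimensional representation of a connected reductive group $G$, with finitely many orbits. Let $\cF$ be a bounded complex of $G$-equivariant $\cO_Z$-modules whose terms have the form $\cO_Z\otimes V$, where $V$ is a $G$-module of possibly infinite dimension. For $\varphi\in Z$, let $P_\varphi$ be the stabilizer, $\cF_\varphi$ the fibre of $\cF$, and $N_\varphi$ the normal space to the orbit. Put $c_\varphi=\dim N_\varphi$. We write $\HH$ for hypercohomology, both of sheaves and of algebraic groups. The next lemma is a standard consequence of the formalism in \cite{Kempf}.

\begin{lemma}\label{l.orbit}
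Let $\varphi_0$ lie in the open orbit, and let $d$ be an integer. Suppose that
$$\HH^{d+1-c_\varphi}\bigl(P_\varphi,\ \det N_\varphi\otimes\Sym^pN_\varphi\otimes\cF_\varphi\bigr)=0$$
for all $p\geq0$ and all $\varphi$ outside the open orbit. Then evaluation at $\varphi_0$ induces a surjection $\HH^d(Z,\cF)^G\to\HH^d(P_{\varphi_0},\cF_{\varphi_0})$.
\end{lemma}

\begin{proof}
The sheaf cohomology and local cohomology groups below are rational $G$-modules, and the maps between them are equivariant \cite{Kempf}. Taking $G$-invariants is exact. For a bounded equivariant complex $\mathcal V$ on an orbit $O=G/P_\varphi$, we have
\begin{equation}\label{e.shapiro}
\HH^*(O,\mathcal V)^G=\HH^*(P_\varphi,\mathcal V_\varphi);
\end{equation}
see \cite[Chapters~I.4 and~I.5]{Jan}. So the map in the lemma is restriction to the open orbit, and its cokernel embeds in $\HH^{d+1}_{Z'}(Z,\cF)^G$, where $Z'$ is the complement of that orbit.

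Filter $Z'$ by closed invariant subsets, adding one orbit at a time. By the long exact sequences of local cohomology, it suffices to show that $\HH^{d+1}_O(Z,\cF)^G=0$ for each orbit $O\subset Z'$. The orbit $O$ is a smooth closed subvariety, say of codimension $c$, of an invariant open subset of $Z$. On that subset, the sheaves $\mathcal H^i_O(\cO_Z)$ vanish for $i\neq c$. The annihilators of the powers of the ideal of $O$ form an increasing exhaustive filtration of $\mathcal H^c_O(\cO_Z)$. Its quotients are $\det\mathcal N\otimes\Sym^p\mathcal N$ for $p\geq0$, where $\mathcal N$ is the normal bundle. Cohomology commutes with direct limits, so \eqref{e.shapiro} and the hypothesis give the required vanishing.
\end{proof}

Our stabilizers will be semidirect products $P=P_0\ltimes\fu$ of a reductive group and a vector group. For a bounded complex $V$ of $P$-modules, $\HH^*(P,V)$ is then the cohomology of the invariant Chevalley--Eilenberg complex (see \cite{Hoch})
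\begin{equation}\label{e.CE}
(\Lambda^\bullet\fu^*\otimes V)^{P_0}.
\end{equation}

\section{Upper bounds for $\beta(R(n,m))$}\label{s.upper}
We prove a vanishing statement for all decompositions $\tau$ at once. The quantity that drives the induction is
$$\pi(\tau,j)=j+\sum_vn_v(n_v-1).$$

\begin{proposition}\label{p.main}
Suppose that $j\geq0$ and that $\pi=\pi(\tau,j)$ is at most $a$. If $E$ is $3n^2(\pi+1)$-positive, then $H_j(\tau,E)=0$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{t.upper}]
Let $\tau$ have one block, and take $j=0$ and $E=L^k$. Then $\pi=a$. By \eqref{e.H0} and Proposition~\ref{p.main}, $R_k=R_aR_{k-a}$ for $k\geq3n^2(a+1)$. Hence every minimal generator has degree less than $3n^3(n^2-n+1)\leq 3n^5$.
\end{proof}

The rest of this section proves Proposition~\ref{p.main}. Fix $\tau$, $j$ and $E$, and put $b=3n^2(\pi+1)$. We assume the proposition for all smaller values of $\pi$; for $\pi=0$ nothing is assumed.

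\subsection{Removing one block at a time}
For $1\leq v\leq t+1$, let
$$B^v=A^v\oplus\dots\oplus A^t,\qquad E_v=E\otimes L_v^{-a}\otimes\dots\otimes L_t^{-a}.$$
In particular $B^{t+1}=0$ and $E_{t+1}=E$. Restrict an element of $R_a(B^v)$ to block diagonal tuples, which gives an element of $R_a(B^{v+1})\otimes R_a(A^v)$, and let the second factor act by multiplication. This defines maps
$$\rho_v:R_a(B^v)\otimes H_j(\tau,E_v)\longrightarrow R_a(B^{v+1})\otimes H_j(\tau,E_{v+1}),\qquad 1\leq v\leq t.$$
Their composite is the multiplication map $R_a\otimes H_j(\tau,E\otimes L^{-a})\to H_j(\tau,E)$. It is zero, because exterior multiplication by $f\in R_a$ is a null-homotopy for multiplication by $f$. Therefore \emph{it suffices to prove that every $\rho_v$ is surjective.}

Fix $v$, and write $A=A^v$ and $F=E_v$. The module $F$ is $(b-a)$-positive. Let $B$ be a new copy of the pair $B^v$, on which $G_\tau$ acts trivially. Denote the sizes of $A$ and $B$ by $s$ and $s'$, so that $1\leq s\leq s'\leq n$. Finally, let $\cB$ be the subcomplex of $\cB_\tau(F)$ made up of the terms with
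$$0\leq u\leq\pi+1.$$
This truncation does not change the homology in degrees $\leq\pi$.

\subsection{The space of homomorphisms}
The group $G=G_\tau\times G_B$ acts on $Z=\Hom(A,B)$. The orbit of $\varphi=(\varphi_1,\varphi_2)$ is determined by the ranks of $\varphi_1$ and $\varphi_2$, and it is open exactly when both maps are injective. For $X\in\Rep A$ and $Y\in\Rep B$, consider the equations
\begin{equation}\label{e.hom}
\varphi_2X-Y\varphi_1=0\qquad\text{in }\Rep(A,B).
\end{equation}
Let $\cQ$ be their Koszul complex over $\cO_Z\otimes S_\tau\otimes\C[\Rep B]$. Its $i$-th term is free on $\Lambda^i\Rep(A,B)^*$. We do not need the equations to form a regular sequence. We will apply Lemma~\ref{l.orbit} with
$$\cF=L_B^a\otimes\cQ\otimes_{S_\tau}\cB,\qquad d=-j,$$
where homological degree $u$ counts as cohomological degree $-u$.

Both $Z^*$ and $\Rep(A,B)^*$ have $B$-weight $-1$, and all other factors in the global sections of $\cF$ have $B$-weight $0$. Hence the complex of invariant global sections is $R_a(B)\otimes\cB^{G_\tau}$. As $Z$ is affine, $\HH^{-j}(Z,\cF)^G$ is the source of $\rho_v$.

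Now fix $\varphi\in Z$, with kernel $K$, image $I$ and cokernel $C$. Choose splittings $A=K\oplus I$ and $B=I\oplus C$ for which $\varphi$ is the identity on $I$. Since $A$ and $B$ are square, $\delta(K)=\delta(C)$; call this number $\delta$. The normal space is $N=\Hom(K,C)$, of dimension $c$. The stabilizer is $P=P_0\ltimes\fu$, with
$$P_0=G_K\times G_I\times G_C\times\prod_{w\neq v}G_{A^w},\qquad \fu=\Hom(I,K)\oplus\Hom(C,I).$$
The inequality $r(s-r)\leq s(s-1)/2$, for integers $0\leq r\leq s$, gives
\begin{equation}\label{e.dims}
\dim\Hom(I,K)\leq s(s-1),\qquad\dim\Hom(C,I)\leq s'(s'-1)\leq a.
\end{equation}

For fixed $\varphi$, the equations \eqref{e.hom} are linear in $(X,Y)$. They say that $X$ preserves $K$, that $Y$ preserves $I$, and that $X$ and $Y$ induce the same tuple on $I$. The cokernel of the linear map $(X,Y)\mapsto\varphi_2X-Y\varphi_1$ is $\Rep(K,C)$. It follows that, $P_0$-equivariantly,
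\begin{equation}\label{e.HQ}
H_i(\cQ_\varphi)=\Lambda^i\Rep(K,C)^*\otimes\Sym\Rep(I,K)^*\otimes\Sym\Rep(C,I)^*\otimes S',
\end{equation}
where
$$S'=\C[\Rep K]\otimes\C[\Rep I]\otimes\C[\Rep C]\otimes\bigotimes_{w\neq v}\C[\Rep A^w].$$

\subsection{The open orbit}
Suppose that $K=0$. Then $I=A$, and $C$ is square of size $s'-s$. By \eqref{e.HQ}, the complex $\cF_\varphi$ maps quasi-isomorphically onto
$$\Sym\Rep(C,A)^*\otimes\C[\Rep C]\otimes L_C^a\otimes L_A^a\otimes\cB.$$
In \eqref{e.CE}, the spaces $\fu^*=\Hom(C,A)^*$ and $\Rep(C,A)^*$ have $C$-weight $1$, and the other factors have $C$-weight $0$. So \eqref{e.CE} reduces to $R_a(C)\otimes(L_A^a\otimes\cB)^{G_\tau}$, and $\HH^{-j}(P,\cF_\varphi)$ is the target of $\rho_v$. Evaluation at $\varphi$ restricts $f\in R_a(B)$ to the block triangular tuples $Y$ whose first diagonal block is $X$. By Remark~\ref{r.triangular}, the map in Lemma~\ref{l.orbit} is therefore $\rho_v$.

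\subsection{The other orbits}
Suppose that $K\neq0$, and let $p\geq0$. It remains to show that
\begin{equation}\label{e.goal}
\HH^{1-j-c}(P,\det N\otimes\Sym^pN\otimes\cF_\varphi)=0.
\end{equation}
Compute this group by \eqref{e.CE}. Filter first by the exterior degree in $\fu^*$, and then by the canonical truncations of $\cQ_\varphi$. Both filtrations are finite, and $\cB$ consists of free $S_\tau$-modules. So it suffices to prove the vanishing after replacing $\cQ_\varphi$ by its homology \eqref{e.HQ} and keeping only the differential of $\cB$.

For nonnegative integers $i,q,l,q',l'$, put
\begin{align*}
D={}&\det N\otimes\Sym^pN\otimes\Lambda^i\Rep(K,C)^*\\
&\otimes\Lambda^q\Hom(I,K)^*\otimes\Sym^l\Rep(I,K)^*
\otimes\Lambda^{q'}\Hom(C,I)^*\otimes\Sym^{l'}\Rep(C,I)^*.
\end{align*}
The new complex is the direct sum of the spaces
\begin{equation}\label{e.term}
\Lambda^uR_a\otimes\bigl(D\otimes S'\otimes L_I^a\otimes L_C^a\otimes F\otimes L^{-ua}\bigr)^{P_0},\qquad0\leq u\leq\pi+1,
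\end{equation}
placed in cohomological degree $q+q'-i-u$.

Suppose that \eqref{e.term} is nonzero and lies in degree $1-j-c$. An invariant has $C$-weight $0$ and $K$-weight $0$. Hence, for some $K$-weight $\omega$ of $F\otimes L^{-ua}$,
\begin{align}
c-i+q+q'-u&=1-j,\label{e.deg}\\
c+p-i+q'+l'+a\delta&=0,\label{e.C}\\
-c-p+i-q-l+\omega&=0.\label{e.K}
\end{align}
Write $e=p+l'\geq0$. From \eqref{e.deg} and \eqref{e.C} we get
\begin{equation}\label{e.u}
u=j-1+q-e-a\delta.
\end{equation}

\medskip\noindent\textbf{Case $\delta>0$.}
By \eqref{e.dims}, we have $j+q\leq j+s(s-1)\leq\pi\leq a$. Then \eqref{e.u} gives $u<0$. So this case does not occur.

\medskip\noindent\textbf{Case $\delta<0$.}
Since $u\leq\pi+1$, the module $F\otimes L^{-ua}$ is $(b-(\pi+2)a)$-positive. We have $b\geq(\pi+3)n^2\geq(\pi+3)a+\pi$, so this module is $(a+\pi)$-positive. Lemma~\ref{l.neg} gives $\omega\leq-a-\pi$. By \eqref{e.deg}, \eqref{e.K} and \eqref{e.dims},
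$$1-j=\omega+q'-p-l-u\leq-\pi\leq-j.$$
So this case does not occur either.

\medskip\noindent\textbf{Case $\delta=0$.}
Now $K$, $I$ and $C$ are square, of sizes $\kappa\geq1$, $r=s-\kappa$ and $s'-r$. Let $\tau'$ be obtained from $\tau$ by replacing the block $A$ with the blocks $K$ and $I$. If $I=0$, take $\tau'=\tau$. Then $P_0=G_{\tau'}\times G_C$ and $S'=S_{\tau'}\otimes\C[\Rep C]$.

By Remark~\ref{r.triangular}, the elements of $R_a$ act on \eqref{e.HQ} through their restrictions to $S_{\tau'}$. So the differential preserves all the indices in $D$. Fix these indices, and let $E'$ be the part of $K$-weight $0$ in the $G_{\tau'}$-module
$$\bigl(D\otimes\C[\Rep C]\otimes L_C^a\bigr)^{G_C}\otimes L_I^a\otimes F.$$
This module is finite dimensional, since invariance under the scalars on $C_1$ fixes the degree in $\C[\Rep C]$. As $S_{\tau'}$ and $L$ have $K$-weight $0$, the spaces \eqref{e.term} form the complex $\cB_{\tau'}(E')^{G_{\tau'}}$, truncated above degree $\pi+1$. We must show that its homology vanishes in the degree $u$ given by \eqref{e.u}. We may assume that $u\geq0$ and that \eqref{e.deg} and \eqref{e.C} hold.

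Passing from $\tau$ to $\tau'$ lowers $\sum_wn_w(n_w-1)$ by $2\kappa r$, while $q\leq\dim\Hom(I,K)=2\kappa r$. Therefore
\begin{equation}\label{e.drop}
\pi':=\pi(\tau',u)\leq\pi-1-e.
\end{equation}
In particular $u<\pi$, so the homology in question is $H_u(\tau',E')$.

We claim that $E'$ is $(b-a-i)$-positive. Choose integers $k_w$ that exhibit $F$ as $(b-a)$-positive, and put $F_0=F\otimes\bigotimes_wL_w^{-k_w}$. For $E'$, use the integer $k_v$ on the block $K$, the integer $k_v+a$ on the block $I$, and the same $k_w$ on the other blocks. After the corresponding twist, each weight of $E'$ has the form $\nu+\mu$. Here $\mu$ is a weight of $F_0$, and $\nu$ is a weight of $D$ with its $C$-coordinates dropped. The blocks other than $K$ and $I$ are unaffected by $\nu$.

The only factor of $D$ with positive $K$-coordinates is $\Lambda^i\Rep(K,C)^*$, so $|\nu|_K\leq i$. The only factors with positive $I$-coordinates are $\Lambda^q\Hom(I,K)^*$ and $\Sym^l\Rep(I,K)^*$, so $|\nu|_I\leq q+l$. Since $\nu+\mu$ has $K$-weight $0$, equation \eqref{e.K} holds with $\omega$ equal to the sum of the $K$-coordinates of $\mu$. Hence $q+l\leq i+|\mu|_K$. Using $|\mu|_K+|\mu|_I=|\mu|_v$, we obtain
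$$\max\bigl\{|\nu+\mu|_K,\ |\nu+\mu|_I\bigr\}\leq i+|\mu|_v\leq k_v-(b-a-i).$$
This proves the claim.

Finally, $c=2\kappa(s'-r)$ and $q'\leq2r(s'-r)$. So \eqref{e.C} gives
$$i=c+q'+e\leq2s(s'-r)+e\leq2n^2+e.$$
Together with \eqref{e.drop}, this shows that
$$b-a-i\geq3n^2\pi-e\geq3n^2(\pi-e)\geq3n^2(\pi'+1).$$
By the induction hypothesis, $H_u(\tau',E')=0$.

\medskip
We have established \eqref{e.goal} in all cases. By Lemma~\ref{l.orbit}, the map $\rho_v$ is surjective, and Proposition~\ref{p.main} is proved. \qed

\section{Upper bounds for $\beta(R(3,m))$}\label{s.three}
Let $m\geq3$ and $R=R(3,m)$. We take the following facts from \cite[Sections~1--3]{Mak}, where the second and third are derived from the work of Domokos \cite{Dom00b}.
\begin{enumerate}
\item $R$ is Cohen--Macaulay of dimension $9m-16$, and its Hilbert series has degree $-9m$ as a rational function.
\item The common zero set of the invariants of degree $6$ is the null cone.
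\item If all cubic invariants vanish on a tuple outside the null cone, then some element of $\GL_3\times\GL_3$ carries it to a tuple of skew-symmetric matrices.
\end{enumerate}

\begin{proof}[Proof of Proposition~\ref{p.three}]
Let $\Sigma\subset\Spec R$ be the zero set of the cubic invariants. The quotient map $\Mat_{3,3}^m\to\Spec R$ is onto, and scalars preserve skew-symmetry. So (3) shows that $\Sigma$ lies in the image of the $3m$-dimensional space of skew-symmetric tuples. On that space, the quotient map is invariant under the action $X\mapsto gXg^T$ of $\SL_3$. This representation is a sum of $m\geq3$ copies of $\Lambda^2\C^3\cong(\C^3)^*$, so its general orbit has dimension $8$. Hence $\dim\Sigma\leq3m-8$.

The cubics have no common zero outside $\Sigma$. Therefore $6m-8$ general cubic invariants cut out a subset of $\Spec R$ of dimension at most $3m-8$. By (2), adding $3m-8$ general invariants of degree $6$ gives a hsop. By (1), $R$ is free over this hsop, with a homogeneous basis whose top degree is
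$$3(6m-8)+6(3m-8)-9m=27m-72.$$
This number exceeds $6$, so it bounds $\beta(R)$.

For a subgroup of $\SL(V)$, Weyl's theorem has a sharper form \cite[Section~7]{KP}: the invariants of any number of copies of $V$ are generated by the determinants and by the polarizations of the invariants of $\dim V-1$ copies. Taking $V=\Mat_{3,3}$ gives $\beta_U(3)\leq\max\{9,\beta(R(3,8))\}\leq144$.
\end{proof}

The two sets of upper bounds compare as follows.
$$\def\arraystretch{1.3}\begin{array}{c|cccccc}
m&4&5&6&7&8&\geq9\\ \hline
\text{\cite{Mak}}&44&92&160&219&264&309\\
\text{Proposition~\ref{p.three}}&36&63&90&117&144&144
\end{array}$$

\section{Dimensions of the graded pieces}\label{s.dim}
For a partition $\lambda$, let $\chi_\lambda$ be the corresponding irreducible character of the symmetric group and $H_\lambda$ the product of the hook lengths. The degree of $\chi_\lambda$ is $f_\lambda=|\lambda|!/H_\lambda$. In this section $N=kn$, and we abbreviate $\chi=\chi_{k^n}$ and $f=f_{k^n}$. Put
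$$h(n,k)=f^2/N!.$$

\begin{proposition}\label{p.dim}
For all $n,m,k\geq1$,
$$1\leq\frac{\dim R(n,m)_{kn}}{m^{kn}\,h(n,k)}\leq\exp\left(\frac{(n+k)^2}{4\sqrt m}\right).$$
\end{proposition}

\begin{proof}
By \cite[Section~4]{Mak}, $\dim R_k$ is the sum over $\lambda\vdash N$ of $\dim S_\lambda(\C^m)$ times the multiplicity of $\chi_\lambda$ in $\chi^2$. Here $S_\lambda$ is the Schur functor. By Schur--Weyl duality, $\sum_\lambda\chi_\lambda(\sigma)\dim S_\lambda(\C^m)=m^{\cyc(\sigma)}$, where $\cyc(\sigma)$ is the number of cycles of $\sigma$. Hence
\begin{equation}\label{e.char}
\frac{\dim R_k}{m^Nh(n,k)}=\sum_{\sigma\in\mathfrak S_N}\frac{\chi(\sigma)^2}{f^2}\,m^{\cyc(\sigma)-N}.
\end{equation}
All terms are nonnegative, and the identity contributes $1$. This proves the first inequality.

For $\mu\subset k^n$, let $\tilde\mu=(k-\mu_n,\dots,k-\mu_1)$. By the branching rule, the restriction of $\chi$ to $\mathfrak S_t$ is $\sum_\mu f_{\tilde\mu}\chi_\mu$, summed over the $\mu\subset k^n$ of size $t$. In particular $\sum_\mu f_\mu f_{\tilde\mu}=f$. The Lemma in \cite[Section~1]{Stanley}, combined with the hook-content formula, states that
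$$\frac{H_{k^n}H_\mu}{H_{\tilde\mu}}=\prod_{(i,j)\in\mu}(n+j-i)(k-j+i).$$
Each factor on the right is positive and at most $z=(n+k)^2/4$. The hook length formula now gives
$$\frac{f_{\tilde\mu}}{f\,f_\mu}\leq\frac{(N-t)!}{N!\,t!}\,z^t.$$
By orthogonality of characters,
$$\sum_{\sigma\in\mathfrak S_t}\frac{\chi(\sigma)^2}{f^2}=t!\sum_\mu\frac{f_\mu f_{\tilde\mu}}{f}\cdot\frac{f_{\tilde\mu}}{f\,f_\mu}\leq\frac{(N-t)!}{N!}\,z^t.$$
A permutation that moves exactly $t$ points satisfies $N-\cyc(\sigma)\geq t/2$. Grouping permutations by the set of points they move, we bound \eqref{e.char} by
$$\sum_{t=0}^N\binom Nt\,m^{-t/2}\,\frac{(N-t)!}{N!}\,z^t\leq\exp(z/\sqrt m).$$
This is the second inequality.
\end{proof}

The growth of $h(n,k)$ is given by the rectangular case of the hook integral of Logan--Shepp \cite{LS} and Vershik--Kerov \cite{VK}. Define a continuous function on $[0,\infty)$ by $g(0)=0$ and
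$$g(x)=2x+(x+x^2)\log x-(1+x)^2\log(1+x).$$

\begin{lemma}\label{l.asym}
We have $\log h(n,k)=n^2g(k/n)+O(\log n)$, uniformly for $1\leq k\leq2n$.
\end{lemma}

\begin{proof}
Let $x=k/n$. The hook length formula gives
$$\log h(n,k)=\log N!-2\sum_{i=1}^n\sum_{j=1}^k\log(i+j-1).$$
The integral of $\log(\xi+\eta)$ over $[i-1,i]\times[j-1,j]$ differs from $\log(i+j-1)$ by $O((i+j)^{-2})$. So, up to $O(\log n)$, the double sum equals
$$\int_0^n\!\!\int_0^k\log(\xi+\eta)\,d\eta\,d\xi=N\log n+\frac{n^2}2\bigl((1+x)^2\log(1+x)-x^2\log x-3x\bigr).$$
By Stirling's formula, $\log N!=2N\log n+n^2(x\log x-x)+O(\log n)$. The lemma follows.
\end{proof}

\section{Lower bounds for $\beta(R(n,m))$}\label{s.lower}
Direct substitution shows that $g(x)=x^2g(1/x)$, which reflects the symmetry $h(n,k)=h(k,n)$. In particular
\begin{equation}\label{e.sqrt2}
g(\sqrt2)=2g(\sqrt2/2).
\end{equation}
This identity is the source of the constant in Theorem~\ref{t.lower}.

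\begin{lemma}\label{l.super}
If $1\leq x<\sqrt2$ and $0<y<x$, then $g(y)+g(x-y)<g(x)$.
\end{lemma}

\begin{proof}
Differentiation gives
$$g''(y)=\frac1y-2\log\Bigl(1+\frac1y\Bigr),\qquad g''''(y)=\frac{2(1+y-y^2)}{y^3(1+y)^2}.$$
The function $u-2\log(1+u)$ is convex, vanishes at $u=0$, and is negative at $u=2$. So $g''<0$ on $[1/2,\infty)$. It follows that $g(x)-2g(x/2)$ has derivative $g'(x)-g'(x/2)<0$ for $x\geq1$. By \eqref{e.sqrt2}, we get $2g(x/2)<g(x)$ for $1\leq x<\sqrt2$.

Fix such an $x$, and let $\psi(y)=g(y)+g(x-y)$. By symmetry, we may assume that $0<y\leq x/2$. Since $g''''>0$ on $(0,\sqrt2]$, we have $\psi'''<0$ on $(0,x/2)$. Thus $\psi'$ is concave on $(0,x/2]$, and it vanishes at $x/2$. Consequently, if $\psi'$ is nonnegative at some point, then it stays nonnegative up to $x/2$.

If $\psi'(y)\geq0$, this gives $\psi(y)\leq\psi(x/2)<g(x)$. If $\psi'(y)<0$, then $\psi'<0$ on all of $(0,y]$, and so $\psi(y)<\psi(0)=g(x)$.
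\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.lower}]
We may assume that $\theta\geq1$. Fix $x$ with $\theta<x<\sqrt2$, and put $k=\lceil xn\rceil$ and $\eta=(x-\theta)/2$. Let $\Omega$ be the set of integers $l$ with $\eta n\leq l\leq k-\eta n$. By Lemma~\ref{l.super}, compactness, and the uniform continuity of $g$ on $[0,2]$, there is a constant $\gamma>0$ such that
\begin{equation}\label{e.gap}
g(l/n)+g((k-l)/n)\leq g(k/n)-\gamma
\end{equation}
for all large $n$ and all $l\in\Omega$.

Suppose that $\beta(R(n,m))\leq\theta n^2$. Then $R_k$ is spanned by products of invariants of level at most $\theta n$. In such a product, the levels of the partial products rise from $0$ to $k$ in steps of at most $\theta n$. Since $k-2\eta n\geq\theta n$, one of these levels lies in $\Omega$. Hence
$$\dim R_k\leq\sum_{l\in\Omega}\dim R_l\cdot\dim R_{k-l}.$$
Apply the first inequality of Proposition~\ref{p.dim} on the left and the second on the right. The factors $m^{kn}$ cancel. Using Lemma~\ref{l.asym}, inequality \eqref{e.gap} and $k\leq2n$, we find that
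$$0\leq-\gamma n^2+\frac{9n^2}{2\sqrt m}+O(\log n),$$
with an implied constant independent of $m$. If $m\geq(9/\gamma)^2$, the right side is at most $-\gamma n^2/2+O(\log n)$. This is negative once $n$ exceeds a bound that does not depend on $m$, which is a contradiction.
\end{proof}

\end{document}
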